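\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\tA}{\tilde A}
\newcommand{\K}{{\rm K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-standard frames in Hilbert C*-modules]{Non-standard frames in Hilbert
C*-modules: reconstruction, dilation and a chain condition}
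\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reconstruction and dilation theorems of Frank and Larson from
standard frames to arbitrary frames. Every frame of a countably generated
Hilbert C*-module has a norm-convergent reconstruction formula with the optimal
bound, and is an inner direct summand of a Riesz basis of a standard module.
The same is true in all Hilbert $A$-modules if and only if $A$ satisfies a
countable chain condition, and if and only if every Hilbert $A$-module with a
frame has a standard frame. We also describe the values that the best ratio of
frame bounds can take. The main tool is a lifting theorem which shows that
countably generated Hilbert modules are projective over every C*-algebra.
\end{abstract}
\maketitle

The aim of this paper is to remove the hypothesis `standard' from the main
theorems of module frame theory, and to determine the C*-algebras for which
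the hypothesis `countably generated' can be removed as well. A family
$\{x_j: j\in J\}$ in a Hilbert $A$-module $\cM$ is a frame if there are
constants $0<C\le D$ with
\begin{equation}\label{eq-frame}
 C\ip xx\le\sum_{j\in J}\ip x{x_j}\ip{x_j}x\le D\ip xx\qquad(x\in\cM),
\end{equation}
where the sum converges ultraweakly in $A^{**}$. It is standard if the sum
always converges in norm. M.~Frank and D.~R.~Larson proved that a standard
frame of a countably generated module over a unital C*-algebra has an
adjointable frame transform, has a norm-convergent reconstruction formula, and
is an inner direct summand of a Riesz basis
\cite[Theorems 4.1, 4.4, 5.8, 6.1]{FL}. For a non-standard frame the sequence
$\{\ip{x_j}x\}$ need not belong to $l_2(A)$, and their method does not apply.
After their Theorem 5.8 they ask whether such frames can still be dilated to
generalized Riesz bases of canonical Hilbert modules.

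We replace the coefficients $\ip{x_j}x$ by other module functionals and obtain
the following results, for an arbitrary C*-algebra $A$.

\smallskip
(1) For every frame of a countably generated module $\cM$ there are bounded
module maps $f_j:\cM\to A$ such that
\[
 x=\sum_j x_jf_j(x),\qquad \sum_jf_j(x)^*f_j(x)\le C^{-1}\ip xx ,
\]
with both sums converging in norm. The constant is optimal. The frame is an
inner direct summand of a Riesz basis of a standard module
(Theorems \ref{th-reconstr} and \ref{th-dilation}). This covers all frames
considered in \cite{FL} with a countable index set, and answers the question
above affirmatively.

(2) The conclusions of (1) hold in \emph{all} Hilbert $A$-modules if and only
if $A$ satisfies the following chain condition: every family of non-zero
positive elements whose sum is dominated by an element of $A$ is countable.
The same condition characterizes the algebras over which every module with a
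frame has a standard frame (Theorem \ref{th-class}). It holds for all separable
algebras. Whenever it fails, there is a counterexample with $\aleph_1$
generators.

(3) Let $\kappa(\cM)\in[1,\infty]$ be the infimum of $D/C$ over all frames of
$\cM$. Then $\kappa(\cM)=1$ if and only if $\cM$ has a standard frame
(Theorem \ref{th-decomp}). The set of values of $\kappa$ on Hilbert $A$-modules
is $\{1\}$, or $\{1,\infty\}$, or $[1,\rho]\cup\{\infty\}$ with
$2\le\rho\le\infty$, and we say for which $A$ each case occurs
(Theorem \ref{th-values}). The lower bound $2$ is attained.

\smallskip
The paper is organized as follows. Sections 1 and 2 fix the notation and the
definitions. Section 3 constructs the examples. The lifting theorem and the
reconstruction formula are proved in Section 4, and Section 5 treats dilations
and orthogonal decompositions. Section 6 contains the classification. The final
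remarks concern non-projective modules and two problems that remain open.

\smallskip
We now describe the related work. The existence problem for frames
\cite[Problem 8.1]{FL} was answered negatively by H.~Li \cite{Li}. M.~B.~Asadi
and Z.~Hassanpour-Yakhdani \cite{AH} recently settled a question from
\cite{AAEK} by proving that all Hilbert $A$-modules have frames exactly when
$A$ is a C*-algebra of compact operators. In our notation this says when the
value $\kappa=\infty$ occurs, and we use their theorem for that part of (3).
D.~V.~Fufaev \cite[Examples 2.7, 3.5]{Fu} found particular commutative
C*-algebras which, as modules over themselves, have a frame but no standard
frame. Result (2) identifies all coefficient algebras over which some module
behaves in this way. For standard frames over non-unital algebras see
\cite{AB}. Weakly convergent expansions over von Neumann algebras are studied
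by D.~Baki\'c in \cite{Ba}.

The closest precedent for our lifting theorem is the result of L.~G.~Brown and
H.~Lin \cite{BL} (see also \cite{Lin}) that countably generated Hilbert modules
over a \emph{separable} C*-algebra are projective with respect to bounded
module maps. Proposition \ref{prop-proj} removes separability and gives the
exact norm of the lifting. The decomposition of a module with a standard frame
into countably generated summands is an easy analogue of I.~Kaplansky's theorem
\cite{Kap} and may well be known. The new part of Theorem \ref{th-decomp} is
that $\kappa=1$ suffices. Our main example adapts the ladder system
construction of almost free abelian groups \cite{EM}. Testing a frame against a
cluster point of a sequence of states is an idea from \cite{Li,AAEK,AH}.

\section{Preliminaries}

We use right Hilbert modules, with inner products linear in the second
variable, and refer to \cite{La} for the basic theory. Submodules are closed,
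and direct sums are orthogonal. A \emph{module map} is a bounded $A$-linear
map; it need not be adjointable. Let $\tA=A$ if $A$ is unital, and let $\tA$ be
the unitization otherwise. Hilbert $A$-modules are Hilbert $\tA$-modules with
the same submodules, module maps and frames. We write $l_2(J)$ for the standard
Hilbert $\tA$-module with orthonormal basis $\{e_j:j\in J\}$, and
$\K(\cE,\cM)$ for the space of `compact' module operators.

Three known facts will be used. Every module map $T$ satisfies
$\ip{Tx}{Tx}\le\|T\|^2\ip xx$ \cite[Theorem 2.8]{Pa}. A countably generated
module $\cN$ has a standard frame with $C=D=1$ \cite[Example 3.5]{FL}, and
$\K(\cN)$ contains a positive element with dense range \cite[Chapter 6]{La}.
Two countably generated modules that are related by a bijective module map are
unitarily isomorphic \cite[Theorem 4.1]{Fr}.

Let $H$ be the universal representation space of $\tA$, that is, the direct sum
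of the GNS spaces of all states. Put $H_\cM=\cM\otimes_{\tA}H$. We regard
$x\in\cM$ as the operator $\xi\mapsto x\otimes\xi$ from $H$ to $H_\cM$, so that
$x^*y=\ip xy$. Each cyclic summand of $H$, with cyclic vector $\xi$, gives a
summand of $H_\cM$ in which the vectors $x\xi$ are dense. By the first fact
above, a module map $T:\cE\to\cM$ therefore induces an operator
$H_\cE\to H_\cM$ of the same norm which respects these summands. We denote it
by $T$ again, and \emph{$T^*$ always means the Hilbert space adjoint}. An
inequality $TT^*\ge C$ on $H_\cM$ persists if $H$ is replaced by any
representation of $\tA$, since representations are sums of cyclic ones. For a
submodule $\cN\subseteq\cM$ let $p_\cN$ be the projection of $H_\cM$ onto
$H_\cN$. Approximate units of $\K(\cN)$ converge strongly to $p_\cN$.

\begin{lemma}\label{lem-density}
Let $\cE,\cM$ be Hilbert $A$-modules, and let $\mathfrak W$ be the von Neumann
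algebra generated by $\K(\tA\oplus\cE\oplus\cM)$ on $H\oplus H_\cE\oplus H_\cM$.
\begin{itemize}
\item[(i)] Every module map $\cE\to\cM$ belongs to $\mathfrak W$. Every
contraction $H\to H_\cE$ in $\mathfrak W$ is the strong limit of a net in the
unit ball of $\cE$.
\item[(ii)] A net in $\cE$ that converges strongly to $0$ converges to $0$ in
the weak topology of the Banach space $\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\{k_\lambda\}$ is an approximate unit of $\K(\cE)$, then
$Tk_\lambda\in\K(\cE,\cM)$ and $Tk_\lambda\to T$ strongly. The second assertion
is Kaplansky's density theorem, compressed to the corner $\K(\tA,\cE)=\cE$.

(ii) Extend a bounded linear functional $f$ on $\cE$ to $\K(\tA\oplus\cE)$, and
write it as a matrix coefficient $(\zeta\mid\sigma(\cdot)\xi)$ of a
representation $\sigma$. On $\cE$ we may replace $\xi$ by $\sigma(1_{\tA})\xi$.
Then $|f(y)|^2\le\|\zeta\|^2\psi(\ip yy)$ for the positive functional
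$\psi=(\xi\mid\sigma(\cdot)\xi)$ on $\tA$, and $\psi$ is a vector functional
on $H$.
\end{proof}

\section{Basic definitions}

Index sets are arbitrary, and sums are limits of nets of finite partial sums.
Any constants $C,D$ satisfying (\ref{eq-frame}) are called \emph{bounds} of the
frame. The frame is \emph{normalized tight} if one can take $C=D=1$. Evaluating
(\ref{eq-frame}) at states shows that it is equivalent to
\[
 C\le S\le D,\qquad\text{where } S=\sum_jx_jx_j^*\ \text{ on }H_\cM .
\]
In particular, a normalized tight frame of a submodule $\cN$ has $S=p_\cN$. For
$A={\rm C}(X)$ it suffices to check (\ref{eq-frame}) at the points of $X$,
because Radon integrals commute with suprema of increasing nets of continuous
functions.

The sum $S$ is bounded if and only if $e_j\mapsto x_j$ extends to a module map
$T:l_2(J)\to\cM$. This map is the \emph{synthesis operator}, and $TT^*=S$. Its
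adjoint $T^*$ is the frame transform $x\mapsto\{\ip{x_j}x\}$, which maps $\cM$
into $l_2(J)$ only for standard frames.

\begin{definition}
A frame \emph{has a reconstruction formula} if there is a module map
$R:\cM\to l_2(J)$ with $TR={\rm id}_\cM$. A \emph{Riesz basis} of a Hilbert
$\tA$-module is the image of $\{e_j\}$ under a bijective module map from
$l_2(J)$ onto that module. The family $\{x_j\}$ is an \emph{inner direct
summand} of a Riesz basis if $\{x_j\oplus y_j\}$ is a Riesz basis of
$\cM\oplus\cK$ for some Hilbert $\tA$-module $\cK$ and some $y_j\in\cK$.
\end{definition}

A Riesz basis is a frame and a generating set, and a norm-convergent
combination of its elements vanishes only if all coefficients vanish. So it is
a generalized Riesz basis in the sense of \cite[Definition 2.1]{FL}.

\begin{definition}
Let $\kappa(\cM)$ be the infimum of $D/C$ over all frames of $\cM$ and all their
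bounds. We put $\kappa(\cM)=\infty$ if $\cM$ has no frame.
\end{definition}

\begin{lemma}\label{lem-kappa}
If a module map $T:\cE\to\cM$ satisfies $0<c\le TT^*\le d$, then
$\kappa(\cM)\le(d/c)\kappa(\cE)$. Moreover,
$\kappa(\bigoplus_i\cM_i)=\sup_i\kappa(\cM_i)$.
\end{lemma}

\begin{proof}
Applying $T$ to a frame replaces $S$ by $TST^*$. This proves the first claim
and, for the coordinate projections, one half of the second. For the other
half, take the union of frames of the $\cM_i$ scaled to have $C=1$.
\end{proof}

\begin{definition}
The C*-algebra $A$ satisfies the \emph{chain condition} if, for every
$a\in A_+$, every family $\{a_i\}$ of non-zero positive elements of $A$ with
$\sum_ia_i\le a$ is countable.
\end{definition}

The condition holds if every $\sigma$-unital hereditary subalgebra of $A$ has a
faithful state. This includes separable C*-algebras, C*-algebras of compact
operators, $\sigma$-finite von Neumann algebras and reduced C*-algebras of
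discrete groups. It fails for a unital algebra with uncountably many pairwise
orthogonal non-zero positive elements, such as the Calkin algebra.

Throughout, $\Lambda$ denotes the set of countable limit ordinals.

\begin{lemma}\label{lem-chain}
If $A$ fails the chain condition, then there are a positive contraction
$u\in A$ and elements $d_{\tau,n}\in A_+$ $(\tau\in\Lambda$, $n\ge1)$ with
\[
 \sum_{\tau,n}d_{\tau,n}\le u^2,\qquad\|d_{\tau,n}\|>1-4^{-n}.
\]
\end{lemma}

\begin{proof}
Let $\sum_ia_i\le a$ with uncountably many $a_i\neq0$. Put $v_m=f_m(a)$, where
$f_m:[0,\infty)\to[0,1]$ is continuous, vanishes near $0$ and equals $1$ on
$[1/m,\infty)$. Then $v_ma_iv_m\to a_i$. Hence there are $m$, $\delta>0$ and an
uncountable set $I$ such that $b_i=v_ma_iv_m$ has norm at least $\delta$ for
$i\in I$. Choose a positive contraction $u\in A$ with $uv_m=v_m$.

The infimum $r\ge\delta$ of $\|\sum_{i\in I'}b_i\|$ over the co-countable sets
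$I'\subseteq I$ is attained, because these sets are closed under countable
intersections. Fix a minimizing $I'$. Deleting countably many indices from $I'$
leaves the norm equal to $r$. By a recursion of length $\omega_1$ we can
therefore choose pairwise disjoint finite sets $F_{\tau,n}\subseteq I'$ such that
$d_{\tau,n}=r^{-1}\sum_{i\in F_{\tau,n}}b_i$ has norm greater than $1-4^{-n}$.
Finally, $\sum d_{\tau,n}\le1$ and $ud_{\tau,n}u=d_{\tau,n}$, so
$\sum d_{\tau,n}\le u^2$.
\end{proof}

For $A={\rm C}(X)$ the open sets $\{d_{\tau,1}>1/2\}$ are non-empty and
disjoint. So ${\rm C}(X)$ satisfies the chain condition exactly when $X$
satisfies the usual countable chain condition.

\section{Examples of frames}

\begin{example}\label{ex-n}
Let $X_n\subseteq\{0,1\}^{\omega_1}$ be the compact space of subsets of
$\omega_1$ with at most $n$ elements. Let $\cM_n\subseteq{\rm C}(X_n)$ be the
ideal of functions vanishing at $\emptyset$. We claim that $\kappa(\cM_n)=n$.
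The coordinate functions form a frame with bounds $1$ and $n$.

Conversely, let $\{x_j\}$ be a frame with bounds $1$ and $D$, and let
$\eps>0$. For $\alpha<\omega_1$ choose a finite set $J_\alpha$ such that
$\sum_{j\in J_\alpha}|x_j(t)|^2>1-\eps$ at $t=\{\alpha\}$, with all terms
non-zero. By continuity there is a finite set $B_\alpha\ni\alpha$ such that this
inequality holds whenever $t\cap B_\alpha=\{\alpha\}$. Each function
$\alpha\mapsto x_j(\{\alpha\})$ lies in $c_0(\omega_1)$, so each $j$ belongs to
only countably many $J_\alpha$. Thus the $J_\alpha$ are pairwise disjoint for
uncountably many $\alpha$. The $\Delta$-system lemma gives
$\alpha_1,\dots,\alpha_n$ among these with $\alpha_i\notin B_{\alpha_k}$ for
$i\ne k$. Evaluating at $t=\{\alpha_1,\dots,\alpha_n\}$ yields
$D\ge n(1-\eps)$.
\end{example}

\begin{example}[ladder modules]\label{ex-ladder}
Let $u\in A$ be a positive contraction, and let $c_{\tau,n}\in A_+$ satisfy
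\begin{equation}\label{eq-data}
 h_\tau:=\sum_{n}c_{\tau,n}\le u^2,\qquad\lim_n\|c_{\tau,n}\|=1
 \qquad(\tau\in\Lambda).
\end{equation}
For each $\tau\in\Lambda$ fix ordinals $\tau(1)<\tau(2)<\cdots$ with supremum
$\tau$. Let $V_\beta$ $(\beta<\omega_1)$ and $W_\tau$ $(\tau\in\Lambda)$ be
isometries from $H$ into one Hilbert space, with pairwise orthogonal ranges. Put
\[
 g_\beta=V_\beta u,\qquad w_{\tau,n}=V_{\tau(n)}c_{\tau,n}^{1/2},\qquad
 z_\tau=\sum_nw_{\tau,n}+W_\tau(u^2-h_\tau)^{1/2},
\]
where the sum converges strongly. We have $z_\tau^*z_\tau=u^2$. All other
products $x^*y$ of the operators $g_\beta,z_\tau$ are finite sums of elements of
$A$, because two different sequences $\tau(\cdot)$, $\sigma(\cdot)$ have only
finitely many values in common. Hence the norm-closed span $\cL$ of the sets
$g_\beta\tA$ and $z_\tau\tA$ is a Hilbert $A$-module with $\ip xy=x^*y$. We
identify $H_\cL$ with the closed span of $\cL H$.

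For $\tau\in\Lambda$ let $\cL_\tau$ be the submodule generated by the $g_\beta$
and $z_\sigma$ with $\beta,\sigma<\tau$. It is countably generated, and every
countable subset of $\cL$ lies in some $\cL_\tau$. From $c_{\tau,n}\le u^2$ we
get $c_{\tau,n}^{1/2}\in\overline{uA}$. Therefore
\begin{equation}\label{eq-lad1}
 w_{\tau,n}\in\cL_\tau,\qquad\lim_n\|V_{\tau(n)}^*y\|=0\quad(y\in\cL_\tau);
\end{equation}
for a generator $y$ the last sequence is eventually zero. Choose unit vectors
$\xi_{\tau,n}\in H$ whose states take the value $\|c_{\tau,n}\|$ at
$c_{\tau,n}$. Since $(z_\tau-w_{\tau,n})^*(z_\tau-w_{\tau,n})=u^2-c_{\tau,n}$,
we have
\begin{equation}\label{eq-lad2}
 \lim_n\|w_{\tau,n}\xi_{\tau,n}\|=1,\qquad
 \lim_n\|(z_\tau-w_{\tau,n})\xi_{\tau,n}\|=0 .
\end{equation}
\end{example}

\begin{proposition}\label{prop-noretract}
There is no module map $\Pi:\cL\to\cL_\tau$ that is the identity on $\cL_\tau$.
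\end{proposition}

\begin{proof}
Such a map fixes $w_{\tau,n}$, so
$\|(\Pi z_\tau)\xi_{\tau,n}-w_{\tau,n}\xi_{\tau,n}\|\to0$ by (\ref{eq-lad2}).
Apply $V_{\tau(n)}^*$. The image of the first vector tends to $0$ by
(\ref{eq-lad1}), while the norm of the image of the second tends to $1$.
\end{proof}

\begin{proposition}\label{prop-upper}
If $A$ fails the chain condition, then there is a ladder module $\cL$ over $A$
with $\kappa(\cL)\le2$.
\end{proposition}

\begin{proof}
Take $u$ and $d_{\tau,n}$ from Lemma \ref{lem-chain}. Put
$c_{\tau,n}=f_n(d_{\tau,n})$, where $f_n$ is continuous, $0\le f_n(t)\le t$,
$f_n=0$ on $[0,1-2^{-n}]$, and $f_n(t)=t$ on $[1-4^{-n},1]$. Then
(\ref{eq-data}) holds. Let $q$, $q_{\tau,n}$ and $r_\tau$ be the support
projections of $u$, $c_{\tau,n}$ and $u^2-h_\tau$. We have
$q_{\tau,n}\le(1-2^{-n})^{-1}d_{\tau,n}$, and the identity of $H_\cL$ is
$\sum_\beta V_\beta qV_\beta^*+\sum_\tau W_\tau r_\tau W_\tau^*$.

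Fix $m\ge1$. Let $\cN_\tau$ be generated by $z_\tau-\sum_{n\le m}w_{\tau,n}$ and
the $w_{\tau,n}$ with $n>m$. Then
\[
 p_{\cN_\tau}=W_\tau r_\tau W_\tau^*+\sum_{n>m}V_{\tau(n)}q_{\tau,n}V_{\tau(n)}^* .
\]
Choose a normalized tight frame in each of the countably generated submodules
$\overline{g_\beta A}$ and $\cN_\tau$. Their union has
\[
 S=1+\sum_\beta V_\beta\Big(\sum_{n>m,\ \tau(n)=\beta}q_{\tau,n}\Big)V_\beta^* .
\]
Each inner sum is at most $(1-2^{-m})^{-1}$. So the union is a frame of $\cL$
with bounds $1$ and $1+(1-2^{-m})^{-1}$. Let $m\to\infty$.
\end{proof}

\section{Frame transform and reconstruction formula}

For a standard frame, $T^*S^{-1}x$ is a preimage of $x$ under the synthesis
operator. In general this is only an operator between Hilbert spaces. The next
lemma produces a preimage inside the module, with no loss in the constant.

\begin{lemma}\label{lem-lift}
For a module map $T:\cE\to\cM$ and $C>0$ the following are equivalent:
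\begin{itemize}
\item[(a)] $TT^*\ge C$ on $H_\cM$;
\item[(b)] every $x\in\cM$ has a preimage $y$ with $\ip yy\le C^{-1}\ip xx$;
\item[(c)] every $x\in\cM$ has a preimage $y$ with $\|y\|\le C^{-1/2}\|x\|$.
\end{itemize}
In particular, $T$ is surjective if and only if {\rm (a)} holds for some $C>0$.
\end{lemma}

\begin{proof}
We may assume $C=1$. Clearly (b) implies (c), and the last assertion follows
from the equivalence and the open mapping theorem. Fix $x\in\cM$ with
$\|x\|\le1$, and put $a=\ip xx$.

Assume (c). For $\eps>0$, the element $x(a+\eps)^{-1/2}$ has a preimage $y$ with
$\|y\|\le1$. For $\xi\in H$ we get
\[
 \|x\xi\|^2=(T^*x\xi\mid y(a+\eps)^{1/2}\xi)
 \le\|T^*x\xi\|\,\|(a+\eps)^{1/2}\xi\| .
\]
Letting $\eps\to0$ gives $\|x\xi\|\le\|T^*x\xi\|$. This proves (a) on every
cyclic summand, and hence on $H_\cM$.

Assume (a). The set $\mathcal C=\{y\in\cE:y^*y\le a\}$ is closed and convex. We
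prove the following claim.

\smallskip
\emph{If $y\in\mathcal C$ and $\|Ty-x\|\le\delta$ with $0<\delta\le1$, then for
every $\eps>0$ there is $y'\in\mathcal C$ with $\|Ty'-x\|<\eps$ and
$\|y'-y\|<3\sqrt\delta+\eps$.}
\smallskip

We first solve the problem exactly in the algebra $\mathfrak W$ of Lemma
\ref{lem-density}. The operator $V=T^*(TT^*)^{-1}\in\mathfrak W$ is a
contraction, $TV=1$, and $VT$ is an orthogonal projection. Put
\[
 k=(1-VT)y,\qquad b=a-(Vx)^*(Vx)\ge0 .
\]
Then $Tk=0$ and $V^*k=0$. The contractions $Vx$ and $VTy$ differ in norm by at
most $\delta$, so
\[
 k^*k=y^*y-(VTy)^*(VTy)\le b+2\delta .
\]
Thus $k(b+2\delta)^{-1/2}$ is a contraction. It follows that
$k'=k(b+2\delta)^{-1/2}b^{1/2}$ satisfies $k'^*k'\le b$ and
\[
 \|k-k'\|\le\|(b+2\delta)^{1/2}-b^{1/2}\|\le\sqrt{2\delta}.
\]
Since $y=VTy+k$, the operator $Y=Vx+k'\in\mathfrak W$ satisfies
\[
 TY=x,\qquad Y^*Y\le a,\qquad\|Y-y\|\le\delta+\sqrt{2\delta}\le3\sqrt\delta .
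\]

Write $Y=Ua^{1/2}$ with a contraction $U:H\to H_\cE$ in $\mathfrak W$. Apply
Lemma \ref{lem-density}(i) to $U$ and to $Y-y$. We obtain nets
$y_\lambda\in\mathcal C$ and $v_\lambda\in\cE$, over a common index set, with
$\|v_\lambda\|\le3\sqrt\delta$, such that $y_\lambda\to Y$ and
$v_\lambda\to Y-y$ strongly. By Lemma \ref{lem-density}(ii) the pairs
$(y_\lambda-y-v_\lambda,\,Ty_\lambda-x)$ tend weakly to $0$ in the Banach space
$\cE\oplus\cM$. By Mazur's theorem some convex combination of them has norm
less than $\eps$. The corresponding combination $y'$ of the $y_\lambda$ proves
the claim.

Starting with $y_0=0$, the claim gives $y_n\in\mathcal C$ with
$\|Ty_n-x\|\le4^{-n}$ and $\|y_{n+1}-y_n\|\le4\cdot2^{-n}$. The limit of this
sequence is the preimage required in (b).
\end{proof}

\begin{proposition}[projectivity]\label{prop-proj}
Let $T:\cE\to\cM$ be a module map with $TT^*\ge C>0$, and let $\cN$ be a
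countably generated Hilbert $A$-module. For every module map $\Phi:\cN\to\cM$
there is a module map $\Psi:\cN\to\cE$ with $T\Psi=\Phi$ and
$\|\Psi\|\le C^{-1/2}\|\Phi\|$.
\end{proposition}

\begin{proof}
Put $B=\K(\cN)$. The spaces $\K(\cN,\cE)$ and $\K(\cN,\cM)$ are Hilbert
$B$-modules with inner product $k^*l$, and composition with $T$ is a module map
$T_B$ between them. For any representation of $B$ on a Hilbert space $H'$, the
formula $yz^*\otimes\eta\mapsto y\otimes(z^*\otimes\eta)$ defines a unitary
\[
 \K(\cN,\cE)\otimes_BH'\cong\cE\otimes_{\tA}\big(\K(\cN,\tA)\otimes_BH'\big),
\]
and likewise for $\cM$. These unitaries carry $T_B\otimes1$ to $T\otimes1$.
Hence $T_BT_B^*\ge C$.

Let $h\in B_+$ have dense range. Then $\Phi h\in\K(\cN,\cM)$. Lemma
\ref{lem-lift}, applied over $B$, gives $k\in\K(\cN,\cE)$ with $Tk=\Phi h$ and
$k^*k\le C^{-1}(\Phi h)^*(\Phi h)$. Thus
$\|kz\|\le C^{-1/2}\|\Phi\|\,\|hz\|$ for $z\in\cN$. So $\Psi(hz)=kz$ is well
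defined and extends by continuity to the required map.
\end{proof}

Applying Lemma \ref{lem-lift} to a synthesis operator gives the following
theorem, which needs no hypothesis on $A$ or $\cM$.

\begin{theorem}[frame expansions]\label{th-synth}
A family $\{x_j:j\in J\}$ in a Hilbert $A$-module $\cM$ is a frame if and only
if $e_j\mapsto x_j$ extends to a surjective module map $l_2(J)\to\cM$. If $C$ is
a lower bound, then every $x\in\cM$ can be written as $x=\sum_jx_ja_j$ with
$\sum_ja_j^*a_j\le C^{-1}\ip xx$, where both sums converge in norm. In
particular, every frame generates $\cM$.
\end{theorem}

It remains to choose the coefficients linearly in $x$.

\begin{lemma}\label{lem-blocks}
Let $\{x_j:j\in J\}$ be a frame of $\cM$. Suppose that the frame is standard,
or that $A$ satisfies the chain condition. Then $J$ splits into countable sets
$J_\lambda$ such that $\cM=\bigoplus_\lambda\cM_\lambda$, where $\cM_\lambda$ is
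generated by $\{x_j:j\in J_\lambda\}$. This subfamily is a frame of
$\cM_\lambda$ with the same bounds.
\end{lemma}

\begin{proof}
Join $j$ and $k$ by an edge if $\ip{x_j}{x_k}\ne0$. Under either hypothesis,
only countably many terms of
$\sum_k\ip{x_j}{x_k}\ip{x_k}{x_j}\le D\ip{x_j}{x_j}$ are non-zero. So the
connected components $J_\lambda$ are countable. The $\cM_\lambda$ are pairwise
orthogonal, and their span is dense by Theorem \ref{th-synth}. For
$x\in\cM_\lambda$ only indices in $J_\lambda$ contribute to (\ref{eq-frame}).
\end{proof}

\begin{theorem}[reconstruction formula]\label{th-reconstr}
Let $\{x_j:j\in J\}$ be a frame of a Hilbert $A$-module $\cM$ with lower bound
$C$. Suppose that $\cM$ is countably generated, or that $A$ satisfies the chain
condition. Then the synthesis operator has a right inverse $R:\cM\to l_2(J)$
that is a module map with $\|R\|\le C^{-1/2}$. Its coordinates are module maps
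$f_j:\cM\to A$, and
\[
 x=\sum_jx_jf_j(x),\qquad\sum_jf_j(x)^*f_j(x)\le C^{-1}\ip xx\qquad(x\in\cM),
\]
with both sums converging in norm. If $C$ is the largest lower bound, then no
right inverse has smaller norm.
\end{theorem}

\begin{proof}
In the first case apply Proposition \ref{prop-proj} with $\Phi={\rm id}_\cM$. In
the second case do so for each block of Lemma \ref{lem-blocks}, and take the
direct sum. The $f_j$ take values in $A$ because $\cM A$ is dense in $\cM$.
Finally, $TR={\rm id}$ implies $TT^*\ge\|R\|^{-2}$ by Lemma \ref{lem-lift}.
\end{proof}

\begin{remark}
For a standard frame one can take $f_j=\ip{S^{-1}x_j}{\cdot}$, which is the
formula of \cite[Theorem 6.1]{FL}. In general the $f_j$ cannot be represented
by elements of $\cM$. If $A$ is unital and infinite-dimensional, then
$l_2(\mathbb N)$ has non-adjointable module maps \cite[Section 1]{FL}, and hence
a bijective one $T$. For the frame $\{Te_j\}$ the only choice is $R=T^{-1}$. If
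all its coordinates were given by inner products, then $R$, and so $T$, would
be adjointable.
\end{remark}

\begin{corollary}\label{cor-local}
Let $\{x_j:j\in J\}$ be any frame of $\cM$ with lower bound $C$, and let
$\cN\subseteq\cM$ be countably generated. There is a countable set
$J_0\subseteq J$ with $\sum_{j\in J_0}x_jx_j^*\ge Cp_\cN$.
\end{corollary}

\begin{proof}
Lift the inclusion $\iota:\cN\to\cM$ to $\Psi:\cN\to l_2(J)$ by Proposition
\ref{prop-proj}. The range of $\Psi$ lies in $l_2(J_0)$ for a countable $J_0$.
If $T_0$ is the restriction of $T$ to $l_2(J_0)$, then
$p_\cN=\iota\iota^*=T_0\Psi\Psi^*T_0^*\le C^{-1}T_0T_0^*$.
\end{proof}

\section{Complementary frames and orthogonal decompositions}

\begin{theorem}[dilation]\label{th-dilation}
Under the hypotheses of Theorem \ref{th-reconstr} there is a Hilbert
$\tA$-module $\cK$ with a frame $\{y_j:j\in J\}$ such that $\{x_j\oplus y_j\}$ is
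a Riesz basis of $\cM\oplus\cK$, and $\cM\oplus\cK$ is unitarily isomorphic to
$l_2(J)$.

Conversely, for arbitrary $A$ and $\cM$, every inner direct summand of a Riesz
basis is a frame with a reconstruction formula.
\end{theorem}

\begin{proof}
Let $\cM$ be countably generated, and take $R$ from Theorem \ref{th-reconstr}.
Then $R(\cM)\subseteq l_2(J_0)$ for a countable $J_0$. Put
$\cK_0=l_2(J_0)\cap\ker T$. The module map $a\mapsto(Ta,a-RTa)$ from $l_2(J_0)$
to $\cM\oplus\cK_0$ has the inverse $(x,k)\mapsto Rx+k$. So $\cM\oplus\cK_0$ is
countably generated and unitarily isomorphic to $l_2(J_0)$. Put
$\cK=\cK_0\oplus l_2(J\setminus J_0)$, and define
\[
 U(a+b)=(Ta+Tb,\ a-RTa,\ b),\qquad a\in l_2(J_0),\ b\in l_2(J\setminus J_0).
\]
This map is triangular with bijective diagonal entries, so it is a bijection
onto $\cM\oplus\cK$. We have $Ue_j=x_j\oplus y_j$ with $y_j\in\cK$, and
$\{y_j\}$ is a frame of $\cK$ by Theorem \ref{th-synth}.

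Under the chain condition, apply this to each block of Lemma \ref{lem-blocks},
with $J_0=J_\lambda$. The norms of $U$ and $U^{-1}$ are bounded in terms of $C$
and $D$ only, so we may take direct sums.

For the converse, let $U:l_2(J)\to\cM\oplus\cK$ be a bijective module map with
$Ue_j=x_j\oplus y_j$. Its first component is the synthesis operator of
$\{x_j\}$, and the restriction of $U^{-1}$ to $\cM$ is a right inverse.
\end{proof}

\begin{theorem}[decomposition]\label{th-decomp}
For a Hilbert module $\cM$ over any C*-algebra the following are equivalent:
\begin{itemize}
\item[(i)] $\cM$ has a standard frame;
\item[(ii)] $\cM$ is a direct sum of countably generated submodules;
\item[(iii)] $\cM$ has a standard normalized tight frame;
\item[(iv)] $\kappa(\cM)=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem-blocks} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii),
take the union of standard normalized tight frames of the summands. Clearly
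(iii) implies (i) and (iv). It remains to prove (iv)$\Rightarrow$(ii).

For $k\ge1$ choose a frame $\{x_{k,j}\}_j$ with $1\le S_k\le1+1/k$. For a
submodule $\cN$, let $S_k^\cN$ be the sum of those $x_{k,j}x_{k,j}^*$ for which
$x_{k,j}\in\cN$. Call $\cN$ \emph{saturated} if $S_k^\cN\ge p_\cN$ for all $k$.
The closure of an increasing union of saturated submodules is saturated.

Every set $G\subseteq\cM$ lies in a saturated submodule with at most
$\max(|G|,\aleph_0)$ generators. To see this, consider each $k$ and each
submodule generated by a finite subset of $G$, and adjoin to $G$ the countably
many frame elements given by Corollary \ref{cor-local}. Repeat this step
$\omega$ times, and let $\cN$ be generated by the resulting set. Then $S_k^\cN$
dominates an increasing net of projections with supremum $p_\cN$.

Next we show that a saturated $\cN$ is an orthogonal summand. Both $S_k-1$ and
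$S_k^\cN-p_\cN$ lie between $0$ and $1/k$. Hence
\[
 \|(S_k-S_k^\cN)-(1-p_\cN)\|\le1/k .
\]
Fix $x\in\cM$, and extend states of $\tA$ normally to $\tA^{**}$. The function
$\varphi\mapsto\varphi(x^*(S_k-S_k^\cN)x)$ on the state space is a sum of
non-negative continuous functions, so it is lower semicontinuous. Its uniform
limit $\varphi\mapsto\varphi(x^*(1-p_\cN)x)$ is then lower semicontinuous too.
Let $\{k_\lambda\}$ be an increasing approximate unit of $\K(\cN)$. The
functions $\varphi\mapsto\varphi(x^*(p_\cN-k_\lambda)x)$ are upper
semicontinuous and decrease to $0$. By Dini's theorem
\[
 \|(p_\cN-k_\lambda)x\|^2\le\|x^*(p_\cN-k_\lambda)x\|\to0 .
\]
Thus $p_\cN x\in\cN$, and $\cM=\cN\oplus\cN^\perp$.

We finish by induction on the least cardinality $\mu$ of a generating set of
$\cM$. If $\mu$ is countable there is nothing to prove. Otherwise the above
gives an increasing chain $\{\cN_\alpha:\alpha<\mu\}$ of saturated submodules
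with dense union, continuous at limit ordinals, such that $\cN_0=0$ and
$\cN_\alpha$ has at most $\max(|\alpha|,\aleph_0)$ generators. Then
$\cM=\bigoplus_\alpha(\cN_{\alpha+1}\ominus\cN_\alpha)$. Each summand has fewer
than $\mu$ generators, and has $\kappa=1$ by Lemma \ref{lem-kappa}. So the
induction hypothesis applies to it.
\end{proof}

\section{A classification result}

\begin{proposition}\label{prop-lower}
Let $\cL$ be a ladder module. No frame of $\cL$ has a reconstruction formula,
and $\kappa(\cL)\ge2$.
\end{proposition}

\begin{proof}
Let $\{x_j:j\in J\}$ be a frame of $\cL$ with bounds $1$ and $D$. Suppose that a
countable set $J(\delta)\subseteq J$ is assigned to each $\delta\in\Lambda$.
Choose $\delta_1<\delta_2<\cdots$ in $\Lambda$ with $x_j\in\cL_{\delta_{k+1}}$
for all $j\in J(\delta_k)$. Put $\tau=\sup_k\delta_k$ and
$J_0=\bigcup_kJ(\delta_k)$. Then $x_j\in\cL_\tau$ for $j\in J_0$, and
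$\bigcup_k\cL_{\delta_k}$ is dense in $\cL_\tau$. We use this construction
twice.

Suppose that $TR={\rm id}$ for a module map $R$. Choose $J(\delta)$ with
$R(\cL_\delta)\subseteq l_2(J(\delta))$, and let $P$ be the projection of
$l_2(J)$ onto $l_2(J_0)$. Then $TPR$ maps $\cL$ into $\cL_\tau$ and is the
identity on $\cL_\tau$. This contradicts Proposition \ref{prop-noretract}.

For the second assertion choose $J(\delta)$ by Corollary \ref{cor-local},
applied to $\cL_\delta$. Then $\sum_{j\in J_0}x_jx_j^*\ge p_{\cL_\tau}$. Put
$\zeta_n=z_\tau\xi_{\tau,n}$, so that $\|\zeta_n\|\le1$. From (\ref{eq-lad1})
and (\ref{eq-lad2}) we obtain
\begin{equation}\label{eq-inside}
 \liminf_n\sum_{j\in J_0}\|x_j^*\zeta_n\|^2\ge\lim_n\|p_{\cL_\tau}\zeta_n\|^2=1,
\end{equation}
and also $\|x_j^*\zeta_n\|\to0$ for each fixed $j\in J_0$.

Let $\varphi$ be a weak* cluster point of the states of $\tA$ given by the
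vectors $\xi_{\tau,n}$. Then $\varphi(\ip{z_\tau}{z_\tau})=1$, and
$\varphi(\ip{z_\tau}{x_j}\ip{x_j}{z_\tau})=0$ for $j\in J_0$. Given $\eps>0$, the
lower frame inequality therefore yields a finite set $F\subseteq J\setminus J_0$
with
\[
 \varphi\Big(\sum_{j\in F}\ip{z_\tau}{x_j}\ip{x_j}{z_\tau}\Big)>1-\eps .
\]
Hence $\sum_{j\in F}\|x_j^*\zeta_n\|^2>1-\eps$ for infinitely many $n$. Together
with (\ref{eq-inside}) this gives $D\ge2-\eps$.
\end{proof}

\begin{theorem}[classification]\label{th-class}
For a C*-algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ satisfies the chain condition;
\item[(ii)] every frame of every Hilbert $A$-module has a reconstruction formula;
\item[(iii)] every frame of every Hilbert $A$-module is an inner direct summand
of a Riesz basis;
\item[(iv)] every Hilbert $A$-module with a frame has a standard normalized
tight frame;
\item[(v)] every Hilbert $A$-module with a frame is a direct sum of countably
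generated submodules.
\end{itemize}
If {\rm (i)} fails, then a single module $\cL$ with $\aleph_1$ generators and
$\kappa(\cL)=2$ violates {\rm (ii)--(v)}, and no frame of $\cL$ has the property
in {\rm (ii)} or {\rm (iii)}.
\end{theorem}

\begin{proof}
Condition (i) implies (ii), (iii) and (v) by Theorem \ref{th-reconstr}, Theorem
\ref{th-dilation} and Lemma \ref{lem-blocks}. Conditions (iv) and (v) are
equivalent by Theorem \ref{th-decomp}. If (i) fails, take $\cL$ from Proposition
\ref{prop-upper}. By Proposition \ref{prop-lower} we have $\kappa(\cL)=2$, and no
frame of $\cL$ has a reconstruction formula. By Theorem \ref{th-dilation} no
frame of $\cL$ dilates to a Riesz basis. By Theorem \ref{th-decomp} the module
$\cL$ violates (iv) and (v).
\end{proof}

Thus, over a separable C*-algebra, the modules with a frame are exactly the
direct sums of countably generated modules.

For the next theorem we use two published results. If $A$ is isomorphic to a
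C*-algebra of compact operators, then every Hilbert $A$-module has a standard
normalized tight frame \cite{BG}. If it is not, then some Hilbert $A$-module has
no frame \cite[Theorem 3.3]{AH}.

\begin{theorem}[values of $\kappa$]\label{th-values}
The set of values of $\kappa$ on Hilbert $A$-modules is
\begin{itemize}
\item[(a)] $\{1\}$, if $A$ is isomorphic to a C*-algebra of compact operators;
\item[(b)] $\{1,\infty\}$, if $A$ satisfies the chain condition and is not as
in {\rm (a)};
\item[(c)] $[1,\rho(A)]\cup\{\infty\}$ with $2\le\rho(A)\le\infty$, if $A$ fails
the chain condition.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (a) and (b) follow from the quoted results and Theorem \ref{th-class}. In
case (c) the algebra is not as in (a), so the value $\infty$ occurs. Let
$\rho(A)$ be the supremum of the finite values. It is at least $2$ by Theorem
\ref{th-class}, and it is attained by a direct sum, by Lemma \ref{lem-kappa}. It
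remains to show that every number in $[1,\kappa(\cM))$ is a value whenever
$\kappa(\cM)<\infty$.

Let $\{x_j\}$ be a frame of $\cM$ with bounds $1$ and $D$. Restrict the
synthesis operator $T$ to the Hilbert $A$-module
$\cF=\bigoplus_j\overline{\ip{x_j}{x_j}A}\subseteq l_2(J)$. This does not change
$TT^*$, since $x_j$ vanishes on the kernel of $\ip{x_j}{x_j}$ in $H$. For
$0\le s<1$ let $\cF_s$ be $\cF$ with the equivalent inner product
\[
 \ip ab_s=(1-s)\ip ab+s\ip{Ta}{Tb}.
\]
We have $\kappa(\cF_0)=1$ by Theorem \ref{th-decomp}. The norms of the identity
map $\cF_s\to\cF_{s'}$ and of its inverse tend to $1$ as $s'\to s$. By Lemma
\ref{lem-kappa}, the function $s\mapsto\kappa(\cF_s)$ is finite and continuous
on $[0,1)$.

For $s>0$ the map $T:\cF_s\to\cM$ has norm at most $s^{-1/2}$. By Lemma
\ref{lem-lift}, each $x\in\cM$ has a preimage $a\in\cF$ with $\|a\|\le\|x\|$,
and then $\|a\|_s\le\|x\|$. So $1\le TT^*\le1/s$ for this map, and Lemma
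\ref{lem-kappa} gives $\kappa(\cF_s)\ge s\,\kappa(\cM)$. The intermediate value
theorem completes the proof.
\end{proof}

In case (c), therefore, no ratio $D/C>1$ is small enough to guarantee that the
module has a standard frame.

\begin{example}\label{ex-rho}
Both extreme values of $\rho(A)$ occur. The modules of Example \ref{ex-n} are
Hilbert modules over the $c_0$-sum $A=\bigoplus_n{\rm C}(X_n)$. For this algebra
$\kappa$ takes every value in $[1,\infty]$.

Now let $A={\rm C}(\Gamma\cup\{\infty\})$, where $\Gamma\cup\{\infty\}$ is the
one-point compactification of a discrete set of cardinality $\aleph_1$. This
algebra fails the chain condition. We show that $\rho(A)=2$. Let
$\{x_j:j\in J\}$ be a frame of a Hilbert $A$-module $\cM$. For fixed $j$ and a
fixed point $t$, only countably many $k$ satisfy $\ip{x_j}{x_k}(t)\ne0$.
Splitting $J$ into components as in Lemma \ref{lem-blocks}, we may assume
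$|J|\le\aleph_1$. Every function in $A$ is constant outside a countable subset
of $\Gamma$. So $J$ and $\Gamma$ are unions of continuous increasing chains of
countable sets $J_\delta$ and $\Gamma_\delta$ $(\delta<\omega_1)$, starting with
$\emptyset$, such that
\begin{itemize}
\item $\ip{x_j}{x_k}$ is constant outside $\Gamma_\delta$ if $j,k\in J_\delta$;
\item $\ip{x_j}{x_k}$ vanishes on $\Gamma_\delta\cup\{\infty\}$ if
$j\in J_\delta$ and $k\notin J_\delta$.
\end{itemize}
Let $\cN_\delta$ be generated by $\{x_j:j\in J_{\delta+1}\setminus J_\delta\}$.
For $\delta<\delta'$, the fibres of $\cN_\delta$ and $\cN_{\delta'}$ at $t$ are
orthogonal unless $t\in\Gamma_{\delta'+1}\setminus\Gamma_{\delta'}$. Take a
normalized tight frame of each $\cN_\delta$. On the fibre $\cM_t$, the operator
$S(t)$ of their union is a sum of projections which are pairwise orthogonal
with at most one exception. Hence $S(t)\le2$, and $S(\infty)=1$.

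For $t\in\Gamma$ the fibre $\cM_t$ is a submodule of $\cM$, since $t$ is
isolated. For each such $t$ adjoin the image of an orthonormal basis of $\cM_t$
under $(2-S(t))^{1/2}$. The result is a frame of $\cM$ with bounds $1$ and $2$.
\end{example}

\section{Final remarks}

A Hilbert module $\cN$ is \emph{projective} if every module map from $\cN$ lifts
through every surjective module map. By Lemma \ref{lem-lift} and Proposition
\ref{prop-proj}, countably generated modules are projective over every
C*-algebra. M.~Frank and V.~I.~Paulsen \cite{FP} proved that all Hilbert
modules over a C*-algebra of compact operators are projective, and raised the
problem of finding non-projective ones. Ladder modules give the converse of
their result. So the countability hypothesis in Proposition \ref{prop-proj}
cannot be weakened to $\aleph_1$ generators over any other algebra.

\begin{proposition}
If $A$ is not isomorphic to a C*-algebra of compact operators, then some Hilbert
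$A$-module with $\aleph_1$ generators is not projective. For unital $A$ one can
take $l_2(\omega_1)$.
\end{proposition}

\begin{proof}
The spectrum of some positive element of $A$ has a non-zero accumulation point
(see \cite[Proposition 2.3]{AH}). Functional calculus gives pairwise orthogonal
$c_n\in A_+$ of norm one and a positive contraction $u\in A$ with $uc_n=c_n$. If
$A$ is unital, take $u=1$. Form the ladder module $\cL$ with $c_{\tau,n}=c_n$,
and choose unit vectors $\xi_n\in H$ with $c_n\xi_n=\xi_n$.

Let $\cF=\bigoplus_{\tau\in\Lambda}\overline{uA}$, and let $u_\tau$ be the copy
of $u$ in the $\tau$-th summand. Let $\cE\subseteq\cL\oplus\cF$ be generated by
all $g_\beta\oplus0$ and $z_\tau\oplus u_\tau$, and let $T:\cE\to\cF$ be the
second coordinate. A finite sum $\zeta=\sum_\tau u_\tau\eta_\tau\in H_\cF$ has the
preimage $\sum_\tau W_\tau(u^2-h_\tau)^{1/2}\eta_\tau\oplus\zeta$ in $H_\cE$, of
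norm at most $\sqrt2\|\zeta\|$. Hence $TT^*\ge1/2$, and $T$ is surjective by
Lemma \ref{lem-lift}.

For every $y\oplus(b_\sigma)_\sigma\in\cE$ and $\tau\in\Lambda$ we have
$\|V_{\tau(n)}^*y-c_n^{1/2}b_\tau\|\to0$, because this sequence is eventually
zero for finite combinations of the generators. Suppose that a module map $R$ is
a right inverse of $T$, and write $Ru_\tau=y_\tau\oplus u_\tau$. Then
$\|V_{\tau(n)}^*y_\tau-c_n^{1/2}\|\to0$. So for each $\tau$ there is an $n$ with
$\|y_\tau^*V_{\tau(n)}\xi_n\|\ge1/2$. By Fodor's pressing-down lemma,
uncountably many $\tau$ share the same $n$ and the same ordinal $\tau(n)$. This
contradicts $\sum_\tau y_\tau y_\tau^*\le\|R\|^2$.
\end{proof}

Two questions are not settled by our results. Both concern algebras that fail
the chain condition.

\begin{problem}
If $\cM$ has a standard frame, does every frame of $\cM$ have a reconstruction
formula?
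\end{problem}

\begin{problem}
Is $\rho(A)$ always an integer or $\infty$?
\end{problem}

\end{document}
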